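\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}

\newcommand{\induce}[2]{#1\langle #2\rangle}
\newcommand{\qed}{\hfill$\diamond$\par\vspace{2mm}}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\E}{\mathbb{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{observation}{Observation}

\begin{document}

\title{Splitting Tournaments: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alon, Bang-Jensen and Bessy proved that every tournament of minimum
out-degree at least $2k+c\sqrt k$ has a balanced 2-partition in which
each vertex has at least $k$ out-neighbours in both sets, and that the
order of the term $\sqrt k$ cannot be lowered. Their proof combines an
entropy argument with Spencer's six standard deviations theorem. We
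give a short proof which needs no result from discrepancy theory: the
partition is obtained by rounding a longest vector in an explicit
compact subset of a cube. The argument applies to every digraph whose
out-degrees exceed $2k$ and satisfy $\sum_v(d^+(v)-2k)^{-2}\le 1/288$.
We also give a short proof of their theorem that the Paley tournament
$P_7$ is the only strong semicomplete digraph of minimum out-degree at
least 3 with no 2-out-colouring.
\end{abstract}

\section{Introduction}

A {\bf 2-out-colouring} of a digraph is a partition $(V_1,V_2)$ of its
vertices such that every vertex has an out-neighbour in each set. More
generally, one may ask for $k$ out-neighbours in each set. In general
digraphs no bound on the minimum out-degree guarantees such a partition,
even for $k=1$ (see \cite{ABB}), but tournaments behave much better.
Alon, Bang-Jensen and Bessy \cite[Theorem 7.1]{ABB} showed that for them
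minimum out-degree $2k+c\sqrt k$ suffices, even if the partition has to
be balanced, and that this is optimal apart from the constant $c$. A
weaker bound was found independently by Yang, Bai, Wang and Wu
\cite{YBWW}.

A random partition loses a factor $\sqrt{\log k}$ in the second term.
To remove it, the authors of \cite{ABB} build a partial colouring by an
entropy argument, control the vertices of large out-degree by counting
pairs of colourings, complete the colouring with Spencer's theorem
\cite{Spencer}, and then repair the balance. Other tools have appeared
since. Chen and Wang \cite{CW} derive a rounding lemma for similar set
systems from the partial colouring theorem of Lovett and Meka
\cite{LM}. The result can also be deduced from the Koml\'os conjecture,
recently proved by Guo, Fang and Lu \cite{GFL} and, by elementary
means, by Karingula and Lovett \cite{KL}. Each of these routes passes
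through a substantial theorem on discrepancy.

Our main purpose is to give a direct proof. It rests on
Lemma~\ref{lem:signs}, which is proved by one extremal choice, a
dimension count and a second order Taylor expansion. There is no
iteration, and one inequality handles all vertices, whatever their
out-degrees.

The method has clear predecessors. Moving a fractional colouring
orthogonally to the dangerous constraints goes back to Beck and Fiala
\cite{BF}. Bansal, Laddha and Vempala \cite{BLV} guide such a walk by a
sum of inverse powers of slacks, each of which includes a term for the
remaining variance, and they block the smallest slacks; see also
Pesenti and Vladu \cite{PV}. Closest to our argument is the proof of
Spencer's theorem by Reis and Song \cite{RS}. They replace the walk by
an extremal point, use essentially the same scale $\sqrt{n-\|x\|^2}$,
sum second derivatives over an orthonormal basis, and round at the end.
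These versions of Spencer's theorem give a common bound for all
constraints, which grows with the size of the system, whereas we need
bounds independent of the order of the tournament. What we add is a
simple potential, with a separate cap for each constraint, which gives
such bounds at once. The pairing of vertices, the count of vertices of
small out-degree and the examples for the lower bound come from
\cite{ABB}.

Section~\ref{sec:term} fixes the notation. In Section~\ref{sec:three}
we reprove the other principal theorem of \cite{ABB}, on
2-out-colourings of semicomplete digraphs with minimum out-degree at
least 3. Section~\ref{sec:main}, which does not depend on
Section~\ref{sec:three}, contains the proof of the main theorem.
Section~\ref{sec:remarks} relates our lemma to known results on
discrepancy.

\section{Terminology and preliminaries}\label{sec:term}

Digraphs are finite and have no loops or parallel arcs. If $uv$ is an
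arc we write $u\to v$ and say that $u$ {\bf dominates} $v$. We write
$N^+(v)$ for the set of vertices dominated by $v$, $d^+(v)$ for its
size and $\delta^+(D)$ for the least out-degree in $D$. A digraph is
{\bf semicomplete} if of any two vertices at least one dominates the
other, and it is a {\bf tournament} if exactly one does. A semicomplete
digraph has a unique strong component which no arc leaves, its
{\bf terminal} component.

A partition $(V_1,V_2)$ is {\bf balanced} if $|V_1|$ and $|V_2|$ differ
by at most one. We call it a {\bf $k$-split} if every vertex has at
least $k$ out-neighbours in $V_1$ and at least $k$ in $V_2$. In the
notation of \cite{ABB}, this says that $\delta^+(\induce{D}{V_1})$,
$\delta^+(\induce{D}{V_2})$ and $\delta^+(\induce{D}{V_1,V_2})$ are all
at least $k$.

For a prime $q\equiv3\pmod4$, the {\bf Paley tournament} $P_q$ has
vertex set $\mathbb Z_q$, and $i\to j$ when $j-i$ is a non-zero square.
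Vectors carry the standard inner product $a\cdot x$ and the Euclidean
norm $\|x\|$.

Any $\ell$ vertices of a semicomplete digraph span at least
$\ell(\ell-1)/2$ arcs. This gives the following.

\begin{observation}\label{obs:count}
Let $W$ be a set of vertices of a semicomplete digraph, each with at
most $y\ge0$ out-neighbours in $W$. Then $|W|\le 2y+1$. If $y=1$ and
$|W|\ge3$, then $W$ induces a 3-cycle.
\end{observation}

\section{Semicomplete digraphs with out-degrees at least 3}
\label{sec:three}

The next result is Theorem 5.4 of \cite{ABB}. It is proved there first
for tournaments, using Moon's theorem and separate arguments for
$\delta^+=3$, $\delta^+=4$ and $\delta^+\ge5$, and then by induction on
the number of 2-cycles. We keep two ideas from that proof, the
statement of Claim~\ref{cl:pair} and the triples tested in
Claim~\ref{cl:seven}, but treat all semicomplete digraphs together.

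\begin{theorem}[\cite{ABB}]\label{thm:paley}
If a semicomplete digraph $D$ with $\delta^+(D)\ge3$ has no
2-out-colouring, then its terminal component is $P_7$.
\end{theorem}

\pf Call a set of vertices a {\bf transversal} if it meets every
out-neighbourhood. Every transversal contains an out-neighbourhood,
since otherwise it forms a 2-out-colouring with its complement. So a
transversal has at least $\delta^+(D)\ge3$ vertices, and a transversal
with three vertices is an out-neighbourhood.

\begin{claim}\label{cl:pair}
For any two vertices $u,v$, some third vertex dominates neither of
them, and hence is dominated by both.
\end{claim}

Suppose not, and let $u\to v$. For each $z\in N^+(v)$ the set
$\{u,v,z\}$ is a transversal, so $z\ne u$ and $\{u,v,z\}=N^+(w_z)$ for
some $w_z\notin\{u,v\}$. The vertices $w_z$ form a set $W$ of size
$d^+(v)\ge3$, and the only possible out-neighbour of $w_z$ in $W$ is
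$z$. By Observation~\ref{obs:count}, $W$ induces a 3-cycle, so every
$z\in N^+(v)$ lies in $W$ and therefore dominates $v$. Thus all
vertices other than $v$ dominate $v$, and $\{v,z\}$ is a transversal
for any $z\in N^+(v)$, a contradiction.

\begin{claim}\label{cl:degree}
$\delta^+(D)=3$.
\end{claim}

Suppose that $d^+(x)=\delta^+(D)=d\ge4$, and take four out-neighbours
of $x$. They span at least six arcs, so one of them, $a$, is dominated
by two others. Let $b$ be the fourth, and let $y$ be a common
out-neighbour of $a$ and $b$. To $\{x,a,y\}$ add one out-neighbour of
each of the remaining $d-4$ vertices of $N^+(x)$. Since every vertex
outside $N^+(x)\cup\{x\}$ dominates $x$, we obtain a transversal of
size at most $d-1$, a contradiction.

\begin{claim}\label{cl:seven}
If $d^+(x)=3$, then $N^+(x)$ induces a 3-cycle $a_1a_2a_3a_1$. Every
common out-neighbour $y_0$ of $a_1$ and $a_2$ belongs to a triple
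$y_0,y_1,y_2$ of distinct vertices outside $N^+(x)\cup\{x\}$ with
$N^+(y_i)=\{x,a_i,y_{i-1}\}$, all indices being taken modulo $3$.
\end{claim}

By Claim~\ref{cl:pair}, for each $a\in N^+(x)$ there is
$a'\in N^+(x)\setminus\{a\}$ which dominates neither $x$ nor $a$. The
map $a\mapsto a'$ has no cycle of length one or two, so it permutes
$N^+(x)$ cyclically. Hence $N^+(x)$ induces a 3-cycle, and none of its
vertices dominates $x$.

For $i=1,2,3$ in turn, suppose that $y_{i-1}$ is a common out-neighbour
of $a_i$ and $a_{i+1}$. Then $y_{i-1}\notin N^+(x)\cup\{x\}$, and
$\{x,a_i,y_{i-1}\}$ is a transversal, so it equals $N^+(y_i)$ for some
vertex $y_i$. As $y_i\to x$, this vertex lies outside $N^+(x)\cup\{x\}$.
It dominates neither $a_{i+1}$ nor $a_{i+2}$, so it is a common
out-neighbour of these two and we can continue. The vertices
$y_1,y_2,y_3$ have different out-neighbourhoods, and by
Observation~\ref{obs:count} they induce a 3-cycle. Since
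$y_3\to y_2\to y_1$, we get $y_1\to y_3$, that is, $y_3=y_0$. This
proves Claim~\ref{cl:seven}.

\medskip
By Claims~\ref{cl:pair} and~\ref{cl:degree} we can fix seven vertices
$x,a_i,y_i$ as in Claim~\ref{cl:seven}. That claim also shows that if
two out-neighbours of a vertex of out-degree 3 both dominate $y$, then
$d^+(y)=3$. The out-neighbours $x,a_{i-1}$ of $y_{i-1}$ both dominate
$a_i$, so $d^+(a_i)=3$ and $N^+(a_i)=\{a_{i+1},y_{i+1},y_{i+2}\}$. Thus
no arc leaves our seven vertices, and $x\mapsto0$, $a_i\mapsto2^i$,
$y_i\mapsto-2^i$ is an isomorphism from the digraph they induce onto
$P_7$. \qed

The exception is genuine, by the case $q=7$ of Lemma~\ref{lem:paley}
below.

\section{Balanced partitions with $k$ out-neighbours in each set}
\label{sec:main}

We now prove the main theorem in the following explicit form. It gives
Theorem 7.1 of \cite{ABB} with $c_1=1186$ and $c_2=1/2$.

\begin{theorem}\label{thm:main}
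\begin{enumerate}
\item[(i)] For every positive integer $k$, every semicomplete digraph,
and in particular every tournament, with minimum out-degree at least
$2k+34\sqrt k+1152$ has a balanced $k$-split.
\item[(ii)] For infinitely many $k$, some tournament with minimum
out-degree at least $2k+\frac12\sqrt k$ has no $k$-split, balanced or
not.
\end{enumerate}
\end{theorem}

\subsection{Proofs}

We begin with part (ii). The argument is that of \cite{ABB}, with a
direct count in place of eigenvalues.

\begin{lemma}\label{lem:paley}
Let $d=(q-1)/2$ and $b=\sqrt{(d+1)/2}$. For every partition $(V_1,V_2)$
of $P_q$, some vertex has at most $(d-b)/2$ out-neighbours in one of
the two sets.
\end{lemma}

\pf All in-degrees and out-degrees equal $d$. The automorphisms
$z\mapsto\alpha z+\beta$, with $\alpha$ a non-zero square, are
transitive on the arcs. Hence all pairs of vertices have the same
number $\mu$ of common in-neighbours, and $\mu\binom q2=q\binom d2$
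gives $\mu=(d-1)/2$. Let $f$ be $1$ on $V_1$ and $-1$ on $V_2$. Then
\[
\sum_v\Big(\sum_{u\in N^+(v)}f(u)\Big)^2
=(d-\mu)q+\mu\Big(\sum_uf(u)\Big)^2\ge qb^2,
\]
so $|\sum_{u\in N^+(v)}f(u)|\ge b$ for some $v$. \qed

\noindent{\bf Proof of Theorem~\ref{thm:main}(ii): }
By the lemma, $P_q$ has no $k$-split for $k=\lfloor(d-b)/2\rfloor+1$.
There are infinitely many primes $q\equiv3\pmod4$, and $k$ tends to
infinity with $q$. For large $q$ we have $d\ge2k+b-2\ge2k$. Hence
$b>\sqrt k$ and $d>2k+\sqrt k-2\ge2k+\frac12\sqrt k$. \qed

Part (i) depends on the next lemma. In its proof, $s_i(x)$ is the room
left in the $i$th inequality after a reserve has been set aside for the
undecided coordinates of $x$. Moving away from the origin releases some
of the reserve, and this pays for the move.

\begin{lemma}\label{lem:signs}
Let $a_i\in[-1,1]^n$ and $r_i>0$, for $i$ in a finite set, and suppose
that $\sum_ir_i^{-2}\le1/36$. Then there is $\varepsilon\in\{-1,1\}^n$
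with $a_i\cdot\varepsilon\le2r_i$ for all $i$.
\end{lemma}

\pf For $x\in[-1,1]^n$ put
\[
\rho(x)=\sqrt{n-\|x\|^2},\qquad
s_i(x)=2r_i-a_i\cdot x-\min\{r_i,3\rho(x)\}.
\]
Let $X$ be the set of those $x\in[-1,1]^n$ for which all $s_i(x)$ are
positive and $\sum_is_i(x)^{-2}\le1/36$. On $X$ we have $s_i(x)\ge6$,
so $X$ is compact. Also $0\in X$, because $s_i(0)\ge r_i$. Choose
$x\in X$ of largest norm, and write $\rho=\rho(x)$ and $s_i=s_i(x)$.
Let $J=\{j:|x_j|<1\}$ and $m=|J|$, so that $\rho^2\le m$.

If $m\le6$, round each coordinate of $x$ to a nearest sign. The
resulting vector $\varepsilon$ satisfies
$a_i\cdot\varepsilon\le a_i\cdot x+6\le a_i\cdot x+s_i\le2r_i$, as
required. So assume that $m>6$, and thus $\rho>0$. We will find a
longer vector in $X$.

Call $i$ {\bf tight} if $\min\{r_i,s_i\}\le3\rho$. A tight index
contributes at least $1/(9m)$ to the sum
$\sum_i(r_i^{-2}+s_i^{-2})\le1/18$, so at most $m/2$ indices are tight.
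The vectors supported on $J$ which are orthogonal to $x$ and to $a_i$
for every tight $i$ therefore form a space of dimension
$p\ge m/2-1>m/3$. Take an orthonormal basis $w_1,\dots,w_p$ of this
space, and choose $w$ uniformly at random from
$\pm w_1,\dots,\pm w_p$. For every $i$ we have $\E(a_i\cdot w)=0$.
The restriction of $a_i$ to $J$ has squared norm at most $m$, so by
Bessel's inequality
\[
\E\big[(a_i\cdot w)^2\big]\le m/p<3.
\]

For small $t>0$, the point $x+tw$ lies in the cube and all $s_i(x+tw)$
are positive. Moreover $\|x+tw\|^2=\|x\|^2+t^2$, so
$\rho(x+tw)=\sqrt{\rho^2-t^2}$. We claim that, for every $i$ and all
small enough $t>0$,
\begin{equation}\label{eq:key}
\E\big[s_i(x+tw)^{-2}\big]\le s_i^{-2}.
\end{equation}
If $i$ is tight, then $a_i\cdot w=0$, so $s_i(x+tw)\ge s_i$ and
(\ref{eq:key}) holds. If $i$ is not tight, then $r_i>3\rho$, so
\[
s_i(x+tw)=s_i-t\,a_i\cdot w+\frac{3t^2}{2\rho}+O(t^4).
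\]
Using $(s+u)^{-2}=s^{-2}-2us^{-3}+3u^2s^{-4}+O(|u|^3)$, we obtain
\[
\E\big[s_i(x+tw)^{-2}\big]=s_i^{-2}
-\frac{3t^2}{s_i^4}\Big(\frac{s_i}{\rho}
-\E\big[(a_i\cdot w)^2\big]\Big)+O(t^3).
\]
As $s_i/\rho>3$, the term in parentheses is positive, and
(\ref{eq:key}) follows.

Summing (\ref{eq:key}) over $i$ shows that $x+tw\in X$ for some choice
of $w$. This contradicts the choice of $x$. \qed

\begin{corollary}\label{cor:sum}
A digraph has a balanced $k$-split if all its out-degrees exceed $2k$
and $\sum_v(d^+(v)-2k)^{-2}\le1/288$.
\end{corollary}

\pf Group the vertices into pairs $(u_j,u_j')$, $1\le j\le n$, adding
an isolated dummy vertex if their number is odd. For each original
vertex $v$, let $r_v=d^+(v)/2-k$ and let $a_v\in\{-1,0,1\}^n$ have
$j$th coordinate $|N^+(v)\cap\{u_j\}|-|N^+(v)\cap\{u_j'\}|$. Since
$2\sum_vr_v^{-2}\le1/36$, Lemma~\ref{lem:signs} applies to the vectors
$a_v$ and $-a_v$, both taken with $r_v$. It gives signs with
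$|a_v\cdot\varepsilon|\le d^+(v)-2k$ for all $v$. Put $u_j$ in $V_1$
and $u_j'$ in $V_2$ if $\varepsilon_j=1$, do the opposite otherwise,
and discard the dummy vertex. The partition is balanced, and $v$ has
$(d^+(v)\pm a_v\cdot\varepsilon)/2\ge k$ out-neighbours in the two
sets. \qed

\noindent{\bf Proof of Theorem~\ref{thm:main}(i): }
Let $h=34\sqrt k+1152$ and $e_v=d^+(v)-2k\ge h$. By
Observation~\ref{obs:count}, at most $4k+2t+1$ vertices satisfy
$e_v\le t$. Hence
\begin{equation}\label{eq:sum}
\sum_v\frac1{e_v^2}=\sum_v\int_{e_v}^\infty\frac{2\,dt}{t^3}
\le\int_h^\infty\frac{2(4k+2t+1)}{t^3}\,dt=\frac{4k+1}{h^2}+\frac4h.
\end{equation}
This is at most $1/288$, because
$h(h-1152)=34h\sqrt k\ge288(4k+1)$. Now apply
Corollary~\ref{cor:sum}. \qed

\subsection{Consequences of the proof}

Two extensions mentioned in \cite{ABB} follow with explicit bounds.

\begin{itemize}
\item If a digraph has no independent set of size greater than
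$\alpha$, then by Tur\'an's theorem at most $\alpha(2y+1)$ of its
vertices have out-degree at most $y$. The bound in (\ref{eq:sum}) is
multiplied by $\alpha$, so minimum out-degree
$2k+34\sqrt{\alpha k}+1152\alpha$ guarantees a balanced $k$-split.
\item Suppose that all in-degrees and out-degrees of a semicomplete
digraph are at least $2k+48\sqrt k+2304$. Then the bound in
(\ref{eq:sum}) is at most $1/576$, and it holds for the in-degrees as
well. Including vectors for the in-neighbourhoods in the proof of
Corollary~\ref{cor:sum}, we get a balanced partition in which every
vertex has at least $k$ in-neighbours and $k$ out-neighbours in each
set.
\end{itemize}

\section{Further remarks}\label{sec:remarks}

The statement of Lemma~\ref{lem:signs} is a special case of the theorem
of \cite{GFL}, since the columns of the matrix with rows $a_i/r_i$ have
norm at most $1/6$. The elementary proof of that theorem in \cite{KL}
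uses an induction which lifts probability distributions to higher
dimensions, together with the construction and discretization of a
nearly translation invariant density. None of this is needed here,
because the entries in each row have a common bound. The lemma still
contains Spencer's theorem, with a larger constant: for $M$ vectors in
$[-1,1]^n$ and their negatives, taking $r_i=6\sqrt{2M}$ gives
discrepancy less than $17\sqrt M$.

The cap $r_i$ in the definition of $s_i$ is what removes the dependence
on the order of the digraph. It ensures that $0\in X$ however large $n$
is. Its only cost is that the indices with $r_i\le3\rho$ must be
counted as tight, and the hypothesis of the lemma keeps their number
small.

The constants in Theorem~\ref{thm:main} were chosen to keep the
arithmetic simple. It would be interesting to determine the best
coefficient of $\sqrt k$ for large $k$.

\end{document}
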